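\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\begin{document}

\title[Choquet-Deny groups: a short proof]{A short proof of the characterization of Choquet-Deny groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frisch, Hartman, Tamuz and Vahidi Ferdowsi characterized the countable Choquet-Deny groups, by constructing a symmetric, fully supported, finite entropy measure with non-constant bounded harmonic functions on every group that has an ICC quotient. We give a short, self-contained proof of their theorem. A single application of the resolvent identity in $\ell^1(G)$ replaces the analysis of records and of random words on which the earlier proofs rest.
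\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is a countable discrete group with identity $e$. Given a probability measure $\mu$ on $G$, call $f\colon G\to\R$ {\em $\mu$-harmonic} when $f(x)=\sum_{g}\mu(g)f(xg)$ at every $x\in G$, and call $(G,\mu)$ {\em Liouville} when the constants are the only bounded $\mu$-harmonic functions. The group is {\em Choquet-Deny} if $(G,\mu)$ is Liouville whenever $\mu$ is {\em non-degenerate}, that is, whenever the semigroup generated by its support is all of $G$.

Abelian groups have this property~\cite{blackwell,cd}, as do nilpotent groups~\cite{dm}. Non-amenable groups do not~\cite{furstenberg}, and neither do some amenable groups; Kaimanovich and Vershik~\cite{kv} gave such examples, and conjectured that every group of exponential growth carries a symmetric non-Liouville measure.

The dividing line was found by Frisch, Hartman, Tamuz and Vahidi Ferdowsi~\cite{fhtv}, who thereby confirmed this conjecture. A group is {\em ICC} if it is non-trivial and $\{e\}$ is its only finite conjugacy class. The {\em entropy} of $\mu$ is $H(\mu)=-\sum_g\mu(g)\log\mu(g)$, and $\mu$ is {\em symmetric} if it is invariant under $g\mapsto g^{-1}$. The purpose of this note is to give a simpler proof of their theorem.

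\begin{maintheorem}[\cite{fhtv}]
\label{thm:main}
For a countable discrete group $G$ the following hold.
\begin{enumerate}
\item If $G$ has an ICC quotient, then $(G,\mu)$ fails to be Liouville for some symmetric probability measure $\mu$ of full support and finite entropy.
\item If $G$ has no ICC quotient, then $G$ is Choquet-Deny.
\item For finitely generated $G$, being Choquet-Deny is equivalent to being virtually nilpotent.
\end{enumerate}
\end{maintheorem}

The substance of~\cite{fhtv} is part (1), and this is the part for which we offer a new argument. Part (2) is due to Lin and Zaidenberg~\cite{lz} and Jaworski~\cite{jaworski}. Part (3) follows from the first two by a theorem of McLain~\cite{mclain} and Duguid and McLain~\cite{duguid}. We include short proofs of these older results in \S\ref{sec:easy}, so that nothing beyond textbook facts is assumed.

\subsection{Different proofs of the theorem}
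\label{sec:comparison}

The measure of~\cite{fhtv} puts heavy-tailed weights on a recursively chosen sequence of {\em super-switching} elements. We keep this idea, and change the way the measure is analyzed. In~\cite{fhtv} one shows by Borel-Cantelli arguments that the records of a heavy-tailed i.i.d.\ sequence are eventually large and unrepeated. One then isolates a set of good words, and compares two good words by removing their records one at a time. Erschler and Kaimanovich~\cite{ek} organize this comparison into a forest on the group, which gives much more, including a description of the Poisson boundary. The later constructions that we know of, such as~\cite{alpeev,ff}, follow their approach.

The proof below involves no records, words or sample paths. We build $\mu$ one pair of atoms at a time, and follow a single number: the $\ell^1$ distance between the normalized Green function of the part built so far and one of its translates. The resolvent identity shows that step $n$ costs at most a fraction $3/(n+1)^2$ of this distance, which therefore stays bounded away from zero. The construction can start from an arbitrary measure, so full support requires no additional estimates. Amenable and non-amenable groups are treated together, and the harmonic function is obtained directly, with no appeal to boundary theory.

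The closest precedent for this method is Omland's recent proof that ICC groups are not hermitian~\cite{omland}. He also perturbs an element of $\ell^1(G)$ repeatedly using switching elements, expands a resolvent to first order, and uses the normalized resolvents as approximate eigenvectors. Our Lemma~\ref{lem:norm} is an analogue of his Lemma~3.1. His paper does not consider harmonic functions; his perturbations need not be positive, and his estimate gives up half of the first order term. In our setting such a loss would lead to a product $\prod_n\big(1-\frac{1}{2(n+1)}\big)=0$. What is added here is the observation that, for positive perturbations, the distance between a resolvent and its translate can be preserved up to second order, and that this suffices to prove part (1).

\section{Proofs}

We work in the real Banach algebra $\ell^1(G)$, writing $uv$ for convolution, $\delta_g$ for the point mass at $g$, and $1=\delta_e$ for the unit. Thus $\norm{uv}\le\norm{u}\norm{v}$, with equality when $u,v\geq0$. For $g\in G$ put
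\[
\sigma_g=\tfrac12(\delta_g+\delta_{g^{-1}}).
\]
Part (1) of Theorem~\ref{thm:main} reduces to the following statement about ICC groups.

\begin{proposition}
\label{prop:icc}
Let $\nu$ be any probability measure on an ICC group $G$, and let $h\in G\setminus\{e\}$. There are $g_2,g_3,\ldots\in G$ such that the probability measure
\begin{equation}
\label{eq:mu}
\mu=\frac{\nu}{2}+\sum_{k=2}^\infty\frac{\sigma_{g_k}}{k(k+1)}
\end{equation}
admits a bounded harmonic function $f$ with $f(e)\neq f(h)$.
\end{proposition}

The proof is given in \S\ref{sec:main}, after two lemmas. First we carry out the reduction.

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Let $\pi\colon G\to Q$ be a homomorphism onto an ICC group. Enumerate $G$ as $a_1,a_2,\ldots$ and set $\nu=\sum_{k\ge1}2^{-k}\sigma_{a_k}$. Apply Proposition~\ref{prop:icc} to $Q$, $\pi_*\nu$ and any $h \in Q\setminus\{e\}$. Lift the resulting elements to $g_2,g_3,\ldots\in G$, and define $\mu$ by~\eqref{eq:mu}. There is a non-constant bounded $\pi_*\mu$-harmonic function $f$ on $Q$, and $f\circ\pi$ is then non-constant, bounded and $\mu$-harmonic.

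The measure $\mu$ is symmetric and has full support. It is a sum of point masses with weights $2^{-k-2}$ ($k \geq 1$) and $\frac{1}{2k(k+1)}$ ($k\geq 2$), each used twice. These weights have finite entropy, because $\sum_k k2^{-k}$ and $\sum_k k^{-2}\log k$ converge. Merging atoms does not increase entropy, so $H(\mu)<\infty$.
\end{proof}

\subsection{Super-Switching Elements}

The following notion comes from~\cite{fhtv}.

\begin{definition}
An element $g\in G$ is {\em super-switching} for a finite symmetric set $X\subseteq G$ if $X\cap g^iXg^j\subseteq\{e\}$ for all $i,j\in\{-1,1\}$.
\end{definition}

Such elements were found in amenable ICC groups in~\cite{fhtv}, using an invariant mean, and in all ICC groups in~\cite[Proposition 4.25]{ek}. We give a direct argument. Its first step is taken from~\cite{ftv}, and the role of involutions in the second was already noticed in~\cite{fhtv}.

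We need Neumann's lemma~\cite{neumann}: {\em a group is never a union of finitely many left cosets of subgroups of infinite index.} To recall the proof, take such a cover involving as few distinct subgroups $H_1,\ldots,H_r$ as possible. Some coset of $H_r$ does not appear in the cover, so it lies in finitely many cosets of $H_1,\ldots,H_{r-1}$. By translation so does every coset of $H_r$. Hence $H_r$ can be eliminated, which is a contradiction.

\begin{lemma}
\label{lem:switching}
Let $X$ be a finite symmetric subset of an ICC group $G$, with $e\in X$. Then some $g\in G\setminus X$ is super-switching for $X$.
\end{lemma}

\begin{proof}
For $x,y\in X^3\setminus\{e\}$, the set $\{s : sxs^{-1}=y\}$ is empty or a left coset of the centralizer of $x$, which has infinite index. Each point of $X^3$ is a coset of the trivial subgroup, which also has infinite index. Neumann's lemma thus provides an $s\notin X^3$ with
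\begin{equation}
\label{eq:switch}
X^3\cap sX^3s^{-1}=\{e\},
\end{equation}
and hence also $X^3\cap s^{-1}X^3s=\{e\}$. If $X\cap sXs$ is empty, then so is its inverse $X\cap s^{-1}Xs^{-1}$, and we may take $g=s$.

Otherwise $sxs=y$ for some $x,y\in X$, and we take $g=sx$. Then $g\notin X$, since $s\notin X^2$. Moreover,
\[
g^2=yx=s(xy)s^{-1},
\]
so $g^2=e$ by~\eqref{eq:switch}. All four sets $g^iXg^j$ therefore equal $gXg^{-1}$. This set is contained in $sX^3s^{-1}$, which meets $X$ only in $e$.
\end{proof}

\subsection{A Norm Identity}

The next lemma is the only consequence of the ICC property that the construction uses.

\begin{lemma}
\label{lem:norm}
Let $G$ be ICC, and let $u,v\in\ell^1(G)$ with $v\geq0$. Then
\[
\sup_{g\in G}\norm{u+u\sigma_gv}=\norm{u}+\norm{u}\norm{v}.
\]
\end{lemma}

\begin{proof}
Replacing $(u,v)$ by $(u',v')$ changes $\norm{u+u\sigma_gv}$ by at most $\norm{u-u'}(1+\norm{v})+\norm{u'}\norm{v-v'}$, whatever $g$ is. So both sides are continuous in $(u,v)$, and we may assume that $u$ and $v$ are supported in a finite symmetric set $F$ containing $e$. The inequality $\le$ is clear.

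Let $g$ be given by Lemma~\ref{lem:switching} for $X=F^3$. The sets $a\{g,g^{-1}\}F$, for $a\in F$, are disjoint from $F$, because $g^{\pm1}\notin F^3$. They are also disjoint from one another: if $ag^ib=a'g^jb'$ with $a,a',b,b'\in F$ and $i,j\in\{-1,1\}$, then
\[
a^{-1}a'=g^i\,b(b')^{-1}g^{-j}\in X\cap g^iXg^{-j}\subseteq\{e\}.
\]
Hence the summands on the right of
\[
u+u\sigma_gv=u+\sum_{a\in F}u(a)\,\delta_a\sigma_gv
\]
have disjoint supports, and their norms add. Since $v\geq0$, each $\delta_a\sigma_gv$ has norm $\norm{v}$, and the total is $\norm{u}+\norm{u}\norm{v}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:icc}}
\label{sec:main}

We choose the elements recursively. Let $n\geq2$, suppose that $g_k$ has been chosen for $2\le k<n$, and set
\[
\mu_n=\frac{\nu}{2}+\sum_{2\le k<n}\frac{\sigma_{g_k}}{k(k+1)},
\qquad
R_n=\frac1n\sum_{j=0}^\infty\mu_n^j=\frac1n(1-\mu_n)^{-1}.
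\]
The measure $\mu_n$ has mass $1-1/n$, so the series converges and $R_n$ is a probability measure. Let
\[
u_n=(1-\delta_h)R_n.
\]
Since $R_n$ is invertible and $h\neq e$, we have $u_n\neq0$. By Lemma~\ref{lem:norm}, applied to $u=nu_n$ and $v=R_n/n$, we can choose $g_n$ so that
\begin{equation}
\label{eq:choice}
\norm{nu_n+u_n\sigma_{g_n}R_n}\geq\Big(n+1-\frac{1}{n+1}\Big)\norm{u_n}.
\end{equation}
This defines all the $g_n$, and with them the measure $\mu$ of~\eqref{eq:mu}.

We claim that $\norm{u_n}$ is bounded away from zero. For $A=1-\mu_n$ and $B=1-\mu_{n+1}$, the resolvent identity $B^{-1}=A^{-1}+A^{-1}(A-B)B^{-1}$ reads
\begin{equation}
\label{eq:resolvent}
(n+1)R_{n+1}=nR_n+R_n\sigma_{g_n}R_{n+1}.
\end{equation}
In particular $(n+1)(R_{n+1}-R_n)$ is a difference of two probability measures, so $\norm{R_{n+1}-R_n}\le 2/(n+1)$. Multiplying~\eqref{eq:resolvent} on the left by $1-\delta_h$ and using~\eqref{eq:choice}, we get
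\begin{align*}
(n+1)\norm{u_{n+1}}
&=\norm{nu_n+u_n\sigma_{g_n}R_{n+1}}\\
&\geq\norm{nu_n+u_n\sigma_{g_n}R_n}-\norm{u_n}\norm{R_{n+1}-R_n}\\
&\geq\Big(n+1-\frac{3}{n+1}\Big)\norm{u_n}.
\end{align*}
Therefore, for all $n \geq 2$,
\[
\norm{u_n}\geq c:=\norm{u_2}\prod_{k=3}^\infty\Big(1-\frac{3}{k^2}\Big)>0.
\]

It remains to produce the harmonic function, which we do by the duality argument familiar from zero-two laws~\cite{derriennic}. Let $\phi_n\colon G\to\{-1,0,1\}$ be the sign of $u_n$, and define
\[
f_n(x)=\langle\delta_xR_n,\phi_n\rangle=\sum_{y\in G}R_n(y)\phi_n(xy).
\]
Then $|f_n|\le1$ and $f_n(e)-f_n(h)=\langle u_n,\phi_n\rangle=\norm{u_n}\geq c$. Also $(1-\mu)R_n=\frac1n\delta_e-(\mu-\mu_n)R_n$ and $\norm{\mu-\mu_n}=1/n$, so that for every $x\in G$
\[
\Big|f_n(x)-\sum_{g\in G}\mu(g)f_n(xg)\Big|
=\big|\langle\delta_x(1-\mu)R_n,\phi_n\rangle\big|\le\frac2n.
\]
As $G$ is countable, a subsequence of $(f_n)$ converges pointwise to some $f\colon G\to[-1,1]$. By dominated convergence $f$ is $\mu$-harmonic, and $f(e)-f(h)\geq c>0$. \qed

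\subsection{Groups Without ICC Quotients}
\label{sec:easy}

We finish with the two older parts of the theorem, for which no novelty is claimed. The first proof is a form of the classical argument by Harnack's inequality; compare~\cite{dm,margulis,lz,jaworski}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Let $\mu$ be non-degenerate. The group acts by left translations on the bounded $\mu$-harmonic functions; let $N$ be the kernel of this action. We must show that $N=G$, and so it is enough to show that $G/N$ has no finite conjugacy class other than that of the identity. The bounded $\mu$-harmonic functions are exactly the lifts of the bounded harmonic functions of the image of $\mu$ in $G/N$. Passing to this quotient, we may assume that $N=\{e\}$.

Suppose that $h$ has a finite conjugacy class $C$. Each $a\in C$ has $\mu^m(a)>0$ for some $m$, and every harmonic $\psi\geq0$ satisfies $\psi(x)\geq\mu^m(a)\psi(xa)$. Since $hx\in xC$, there is a constant $K$ such that $\psi(hx)\le K\psi(x)$ for all such $\psi$ and all $x\in G$.

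Given a bounded harmonic $f$, let $M=\sup_x\big(f(hx)-f(x)\big)$. The function $\psi(x)=M-f(hx)+f(x)$ is harmonic and has infimum $0$. For every $k\geq1$ and $x\in G$,
\[
kM=f(h^kx)-f(x)+\sum_{j=0}^{k-1}\psi(h^jx)\le2\norm{f}_\infty+\psi(x)\sum_{j=0}^{k-1}K^j.
\]
Taking the infimum over $x$ gives $kM\le2\norm{f}_\infty$ for all $k$, so $M\le0$. The same applies to $-f$, whence $f(hx)=f(x)$ for all $x$. Thus $h\in N=\{e\}$.
\end{proof}

Given parts (1) and (2), part (3) is equivalent to the following result of~\cite{mclain,duguid}; see also~\cite{fv} for a self-contained account. The proof uses the standard fact that finitely generated virtually nilpotent groups are finitely presented~\cite[Chapters 2 and 5]{robinson}.

\begin{proposition}
A finitely generated group $G$ has an ICC quotient if and only if it is not virtually nilpotent.
\end{proposition}

\begin{proof}
Quotients of virtually nilpotent groups are virtually nilpotent, and no such group is ICC. Indeed, either it is finite, or it has a non-trivial nilpotent subgroup of finite index, whose non-trivial center consists of elements with finitely many conjugates.

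Now suppose that $G$ is not virtually nilpotent, and consider the normal subgroups $N$ for which $G/N$ is not virtually nilpotent. The union $N$ of a chain of these is another one. Otherwise $G/N$ would be finitely presented, so $N$ would be the normal closure of a finite set, and hence a member of the chain. By Zorn's lemma, $G$ has a quotient $Q$ that is not virtually nilpotent, but all of whose proper quotients are.

If $Q$ were not ICC, some finite conjugacy class would generate a non-trivial normal subgroup $L$, whose centralizer has finite index. As $Q/L$ is virtually nilpotent, this centralizer would contain a subgroup $P$ of finite index in $Q$ with $P/(P\cap L)$ nilpotent. But $P\cap L$ is central in $P$, so $P$ would be nilpotent, contrary to the choice of $Q$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{alpeev}
A.~Alpeev, \emph{Examples of measures with trivial left and non-trivial right random walk tail boundary}, arXiv:2105.11359.

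\bibitem{blackwell}
D.~Blackwell, \emph{On transient Markov processes with a countable number of states and stationary transition probabilities}, Ann. Math. Statist. \textbf{26} (1955), 654--658.

\bibitem{cd}
G.~Choquet and J.~Deny, \emph{Sur l'\'equation de convolution $\mu=\mu*\sigma$}, C. R. Acad. Sci. Paris \textbf{250} (1960), 799--801.

\bibitem{derriennic}
Y.~Derriennic, \emph{Lois ``z\'ero ou deux'' pour les processus de Markov. Applications aux marches al\'eatoires}, Ann. Inst. H. Poincar\'e Sect. B \textbf{12} (1976), 111--129.

\bibitem{duguid}
A.~M. Duguid and D.~H. McLain, \emph{FC-nilpotent and FC-soluble groups}, Proc. Cambridge Philos. Soc. \textbf{52} (1956), 391--398.

\bibitem{dm}
E.~B. Dynkin and M.~B. Malyutov, \emph{Random walk on groups with a finite number of generators}, Dokl. Akad. Nauk SSSR \textbf{137} (1961), 1042--1045.

\bibitem{ek}
A.~Erschler and V.~A. Kaimanovich, \emph{Arboreal structures on groups and the associated boundaries}, Geom. Funct. Anal. \textbf{33} (2023); arXiv:1903.02095.

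\bibitem{ff}
B.~Forghani and J.~Frisch, \emph{Non-stability of Liouville measures under convex combinations}, arXiv:2602.01318.

\bibitem{fhtv}
J.~Frisch, Y.~Hartman, O.~Tamuz and P.~Vahidi Ferdowsi, \emph{Choquet-Deny groups and the infinite conjugacy class property}, Ann. of Math. (2) \textbf{190} (2019), 307--320.

\bibitem{ftv}
J.~Frisch, O.~Tamuz and P.~Vahidi Ferdowsi, \emph{Strong amenability and the infinite conjugacy class property}, Invent. Math. \textbf{218} (2019); arXiv:1801.04024.

\bibitem{fv}
J.~Frisch and P.~Vahidi Ferdowsi, \emph{Non-virtually nilpotent groups have infinite conjugacy class quotients}, preprint, 2018.

\bibitem{furstenberg}
H.~Furstenberg, \emph{Boundary theory and stochastic processes on homogeneous spaces}, Proc. Sympos. Pure Math. \textbf{26}, Amer. Math. Soc., 1973, 193--229.

\bibitem{jaworski}
W.~Jaworski, \emph{Countable amenable identity excluding groups}, Canad. Math. Bull. \textbf{47} (2004), 215--228.

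\bibitem{kv}
V.~A. Kaimanovich and A.~M. Vershik, \emph{Random walks on discrete groups: boundary and entropy}, Ann. Probab. \textbf{11} (1983), 457--490.

\bibitem{lz}
V.~Lin and M.~Zaidenberg, \emph{Liouville and Carath\'eodory coverings in Riemannian and complex geometry}, Amer. Math. Soc. Transl. Ser. 2 \textbf{184} (1998), 111--130.

\bibitem{margulis}
G.~A. Margulis, \emph{Positive harmonic functions on nilpotent groups}, Soviet Math. Dokl. \textbf{7} (1966), 241--244.

\bibitem{mclain}
D.~H. McLain, \emph{Remarks on the upper central series of a group}, Proc. Glasgow Math. Assoc. \textbf{3} (1956), 38--44.

\bibitem{neumann}
B.~H. Neumann, \emph{Groups covered by permutable subsets}, J. London Math. Soc. \textbf{29} (1954), 236--248.

\bibitem{omland}
T.~Omland, \emph{Discrete hermitian groups are FC-hypercentral}, arXiv:2610.40226.

\bibitem{robinson}
D.~J.~S. Robinson, \emph{A course in the theory of groups}, 2nd ed., Springer, 1996.

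\end{thebibliography}

\end{document}
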